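\documentclass[prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exploring new-physics parameter spaces with guaranteed coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scans guided by machine learning are widely used to find the allowed regions of models beyond the Standard Model, but they can overlook entire regions. We propose the Ladder Learning Scan (LLS), which keeps the training step of the Machine Learning Scan (MLS) and changes how points are chosen. With any learner that fits the collected data by a model of $D$ bits, LLS provably covers all but a fraction $\varepsilon$ of the allowed region at an efficiency close to one. Up to logarithms it needs $DR$ evaluations, where $R=T\Gamma/\varepsilon$, $T$ is the number of stages in which the constraints are tightened, and $\Gamma$ measures the bottlenecks between stages. We show that the optimal cost over all scans is of order $DR/\log R$. The cost of LLS is polylogarithmic in the inverse width for the eggbox benchmark, and polynomial in the dimension for the quadratic benchmark. On a model with two funnels, it is exponentially below the worst-case cost of MLS.
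\end{abstract}

\maketitle

\textit{Introduction.}
Measurements of the Higgs mass, the dark matter abundance and flavour observables confine supersymmetric models to thin and often disconnected parts of their parameter space. Testing one point means running a chain of expensive programs, which we refer to as a \emph{call}. A scan is judged by its efficiency, the fraction of calls that give allowed points, and by its coverage of the allowed region.

The Machine Learning Scan (MLS) of Ren, Wu, Yang and Zhao~\cite{MLS} trains a network on all points tested so far. It then tests points drawn from the predicted likelihood, together with a few random ones. On their benchmarks it outperformed Markov chains and MultiNest~\cite{MultiNest}. Later scans use active classifiers, improved regressors, evolutionary strategies, Bayesian search and network-assisted nested sampling~\cite{AL,Hammad,Souza,Diaz,Lange}. Many of them, including MLS, are collected in \textsf{BSMArt 2}~\cite{BSMArt}. The evidence for their coverage is numerical, and the loss of modes is a known problem even for ordinary nested sampling~\cite{Buchner}.

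The rigorous results that apply most directly rest on smoothness. Enclosing a level set to tolerance $\sigma$, in $d$ dimensions and with H\"older exponent $\alpha\le2$, takes of order $\sigma^{-d/\alpha}$ calls in the worst case~\cite{Bachoc}. For $\alpha\le1$, the best adaptive rejection sampler wastes a fraction of about $t^{-\alpha/d}$ of its first $t$ calls~\cite{Achddou}. Neither bound benefits when a small network can describe the observables. Methods that do benefit~\cite{DDS,Hanneke} take independent allowed points as input, and these are what a scan has to produce. The size of a model class has also been used to bound the cost of sampling sequences with an approximate guiding oracle~\cite{Golowich}.

In this paper we give a scan that starts without any allowed point and has guaranteed coverage and efficiency (Theorem 1). Its cost is essentially linear in the size of the network and polylogarithmic in the inverse allowed volume, for given $T$ and $\Gamma$. We also determine the optimal cost up to a constant factor (Theorem 2). To our knowledge these are the first such results for network-guided scans. We then work out four models. All results are analytical, and we report no numerical tests.

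Several ingredients are borrowed. Ladders of loosened constraints come from nested sampling~\cite{Skilling,Brewer} and have been combined with learning before~\cite{Bourinet,Lange}. Successive surrogates are intersected in classifier cascades and history matching~\cite{Cascade}. Training on states reached by the learner is the idea of Ref.~\cite{DAgger}, congestion comes from the theory of Markov chains~\cite{Sinclair}, and our union bounds are Occam arguments~\cite{Occam}.

\textit{Method.}
Let $P$ be the prior on a parameter space $X$. A call at $x$ returns the observables $O_i(x)$ and hence a score $s(x)\ge0$. For the usual $2\sigma$ cuts around the data $O_i^*$ we take
\begin{equation}
s(x)=\ln\max\Big\{1,\ \max_i\frac{|O_i(x)-O_i^*|}{2\sigma_i^*}\Big\},
\label{score}
\end{equation}
and give unphysical points a large finite score. The allowed region is $S=\{s=0\}$. We write $\mu=P(S)>0$ and $\pi=P(\cdot\,|S)$. All sets and functions are assumed measurable.

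The learner chooses from a family $\mathcal F$ of at most $2^D$ functions, where $D\ge1$ is an integer. An example is the family of scores predicted through Eq.~(\ref{score}) by networks stored in $D$ bits. Fix a tolerance $\eta\ge0$, and say that $f$ \emph{fits} $x$ if $|f(x)-s(x)|\le\eta$. A \emph{trainer} returns some $f\in\mathcal F$ that fits all points called so far, or reports failure, which ends the scan. Nothing is assumed about how it extrapolates.

A \emph{ladder} consists of thresholds $\infty=c_1\ge c_2\ge\dots\ge c_T=0$ and random moves $K_j(x,dy)$, such as the proposals of a Markov chain. Put
\[
S_j=\{s\le c_j\},\quad S_j^+=\{s\le c_j+4\eta\},\quad \mu_j=P(S_j^+).
\]
We call a set $H$ \emph{$\varepsilon$-accurate} if
\begin{equation}
\pi(S\setminus H)\le\varepsilon,\qquad P(H\setminus S_T^+)\le\varepsilon\mu_T .
\label{accurate}
\end{equation}
Given such a set, one draws from $P(\cdot\,|H)$, calls each point and keeps the allowed ones. They are independent, and each has a law within total variation $\varepsilon$ of $\pi$. The efficiency is
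\begin{equation}
\frac{P(S\cap H)}{P(H)}\ge\frac{(1-\varepsilon)\mu}{(1+\varepsilon)\mu_T},
\end{equation}
and $\mu/\mu_T\to1$ as $\eta\to0$.

Some geometric condition is necessary, because no scan can quickly find a region that leaves no trace around it. A \emph{route} to a distribution $\nu$ is a random finite sequence $x_0,\dots,x_L$, with $L\ge1$ and $x_L\sim\nu$. Each $x_i$ with $i<L$ carries a level $j_i$ such that $x_i\in S_{j_i}$, and $j_0=1$. The route has \emph{congestion} at most $\Gamma$ if
\begin{multline}
\mathbb E\,\#\{i<L:\ j_i=j,\ (x_i,x_{i+1})\in E\}\\
\le\frac{\Gamma}{\mu_j}\int_E P(dx)K_j(x,dy)
\label{congestion}
\end{multline}
for all $j$ and all $E\subset X\times X$. Taking $j=1$ shows that $\Gamma\ge1$. Routes may be arbitrarily long and may go both up and down the ladder. They appear only in the analysis.

For a surrogate score $g$, let $H_j=\{g\le c_j\}$. Its \emph{leak} and \emph{waste} are
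\begin{align}
\lambda(g)&=\sum_j\frac1{\mu_j}\int_{S_j\cap H_j}P(dx)\,K_j(x,\{g>s\}),\\
\omega(g)&=\sum_j\frac{P(H_j\setminus S_j^+)}{\mu_j}.
\end{align}
The leak measures how often one move from the known region finds a point that is better than predicted. This local quantity controls global coverage.

\medskip\noindent\textbf{Lemma 1.}
\emph{If $\nu$ has a route of congestion at most $\Gamma$, then $\nu(g>s)\le\Gamma\lambda(g)$. In particular, if $\pi$ has such a route and $\lambda(g),\omega(g)\le\varepsilon/\Gamma$, then $H_T$ is $\varepsilon$-accurate.}

\smallskip\noindent\emph{Proof.}
Suppose $g(x_L)>s(x_L)$, and take the least $i\ge0$ with $g(x_{i+1})>s(x_{i+1})$. Then $x_i\in H_{j_i}$. For $i=0$ this holds because $c_1=\infty$, and otherwise because $g(x_i)\le s(x_i)\le c_{j_i}$. So $(x_i,x_{i+1})$ lies in $E_{j_i}$, where $E_j=(S_j\cap H_j)\times\{g>s\}$. Summing Eq.~(\ref{congestion}) over these sets proves the first claim. The second follows from $S\setminus H_T\subset\{g>s\}$. $\square$
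\medskip

LLS is designed to make the leak and the waste smaller than a chosen $\beta\in(0,1)$. Its other inputs are a failure probability $\delta\in(0,1)$ and a crude bound $0<\mu_0\le\mu_T$. Let $N$ be the least power of two with $N\ge n/\mu_0$, where
\begin{gather*}
k=1+\lceil\log_2(TN)\rceil,\qquad b=D+k+\lceil\log_2(4/\delta)\rceil,\\
n=\lceil 8kb/\beta\rceil .
\end{gather*}
Since $n$ grows only like $\log^2N$, such an $N$ exists. With $\ell=\ln[TD/(\beta\delta\mu_0)]$ we have $k=O(\ell)$ and $b=O(D+\ell)$. The scan has four parts.

\begin{itemize}
\item \emph{Pool.} For each level $j$, draw once a list of $N$ independent pairs $(x,y)$, with $x\sim P$ and $y\sim K_j(x,\cdot)$. This needs no calls. To \emph{open} a pair is to call both of its points. A pair of level $j$ is \emph{good} if $x\in S_j^+$, and \emph{bad} otherwise.

\item \emph{Windows.} Only an initial segment of each list, its window, is in use. A window starts at length $N$. Whenever it contains at least $4n$ opened good pairs, it is halved at once, repeatedly if necessary.

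\item \emph{Steps.} A \emph{candidate} is an unopened pair in the window of some level $j$ with $g(x)\le c_j$. A step opens candidates one at a time, each chosen uniformly among all current candidates. It stops when it has opened $b$ bad pairs or no candidate is left. It then obtains $f$ from the trainer and replaces $g$ by $\max(g,f-\eta)$.

\item \emph{Rounds.} A round resets $g$ to $-\infty$ and performs $k$ steps. If it has opened at most $kb$ good pairs, the scan returns $g$. Otherwise a new round begins. Opened pairs, training data and windows are kept between rounds.
\end{itemize}

Within a round the predicted regions shrink, which removes false alarms. The reset restores regions that earlier networks discarded by mistake.

\medskip\noindent\textbf{Theorem 1.}
\emph{For every score, ladder and trainer, LLS makes at most $150\,Tk^2b/\beta$ calls. With probability at least $1-\delta$, either the trainer reports failure or the output satisfies $\lambda(g)\le\beta$ and $\omega(g)\le\beta$.}

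\emph{Hence, if the trainer does not fail and $\pi$ has a route of congestion at most $\Gamma$, the choice $\beta=\varepsilon/\Gamma$ gives an $\varepsilon$-accurate set with probability at least $1-\delta$, using}
\begin{equation}
O\!\left(\frac{T\,\Gamma}{\varepsilon}\,(D+\ell)\,\ell^2\right)\ \text{calls.}
\label{main}
\end{equation}

\smallskip\noindent\emph{Proof.}
(a) \emph{Cost.} A window takes at most $k$ different lengths, and at most $4n$ good pairs are opened in it at each length. So at most $4nTk$ good pairs are ever opened. Every round opens at most $kb$ bad pairs, and every round but the last opens more than $kb$ good ones. The number of calls is therefore at most $2(8nTk+kb)$. Since $n\le9kb/\beta$, this is at most $150\,Tk^2b/\beta$.

(b) \emph{The windows stay long.} Let $N_j\le N$ be the power of two with $n\le N_j\mu_j<2n$. We refer to the first $N_j$ pairs of each level $j$ as \emph{reference pairs}. They are fixed before the scan begins, although the scan does not know $N_j$. By the Chernoff bound, a given level has $4n$ or more good reference pairs with probability at most $e^{-2n/3}\le2^{-b}$. So, except with probability $T2^{-b}\le\delta/4$, no window is halved below $N_j$.

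(c) \emph{A round leaves no candidate.} Condition on the pool and on the history up to a step that starts with $a\ge1$ bad candidates. Call $f\in\mathcal F$ \emph{lax} while at least $a/2$ of the current bad candidates satisfy $f(x)-\eta\le c_j$, each at its own level $j$. Such an $f$ fits none of those points, since there $s(x)>c_j+4\eta$.

The set of candidates only shrinks during the step, so a function that is lax after the last opening was lax throughout. Each bad pair opened is uniform among at most $a$ bad candidates. It therefore refutes a lax $f$ with conditional probability at least $1/2$. The probability that some $f$ is still lax and fits $b$ such pairs is at most $2^{D-b}$.

At most $TN\le2^k$ steps open a pair. So, except with probability $2^{k+D-b}\le\delta/4$, every step leaves fewer than $a/2$ bad candidates once $g$ is updated. This also holds trivially for a step that runs out of candidates. As $TN\le2^{k-1}$, no bad candidate remains after $k-1$ steps. The last step then runs until no candidate remains.

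(d) \emph{Leak.} The output belongs to the fixed family $\mathcal G$ of functions $\max(f_1,\dots,f_k)-\eta$, which has at most $2^{kD}$ members. For $g\in\mathcal G$, let $Y(g)$ count the reference pairs with $x\in S_j\cap H_j$ and $g(y)>s(y)$. This is a sum of independent indicators with mean at least $n\lambda(g)$. If $\lambda(g)>\beta$, the mean exceeds $8kb$, and the Chernoff bound gives
\[
\Pr[Y(g)\le kb]\le e^{-kb}\le2^{-kD}\delta/4 .
\]
So, except with probability $\delta/4$, every $g\in\mathcal G$ with $Y(g)\le kb$ has $\lambda(g)\le\beta$.

Now let $g$ be the output. By (b) and (c), every pair counted by $Y(g)$ has been opened. If it had been opened before the last round, all $k$ models of that round would fit $y$, which would give $g(y)\le s(y)$. It is therefore a good pair opened in the last round, and the stopping rule gives $Y(g)\le kb$.

(e) \emph{Waste.} Fix $g\in\mathcal G$ with $\omega(g)>\beta$. The probability that no reference pair has $x\in H_j\setminus S_j^+$ is at most $e^{-n\beta}\le2^{-kD}\delta/4$. The output has no such pair. Indeed, the pair would have been opened and the last model would fit $x$, giving $g(x)\ge s(x)-2\eta>c_j$. So the output has $\omega(g)\le\beta$, except with probability $\delta/4$.

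The four exceptional probabilities add up to at most $\delta$. Lemma 1 gives the last claim. $\square$
\medskip

The theorem also covers smooth likelihoods. Let the likelihood be $e^{-s}$ with $0\le s\le c_2$, and take $c_j=(T-j)\eta$ for $j\ge2$. Suppose the posterior has a route of congestion at most $\Gamma$, and let $Z=\int e^{-s}dP$. Clip the output $g$ to $[0,c_2]$, which preserves $g\le s$ wherever it holds. The waste bound gives $P(g\le t)\le(1+\beta)P(s\le t+5\eta)$ for all $t\ge0$. Integrating against $e^{-t}dt$ yields $\int e^{-g}dP\le(1+\beta)e^{5\eta}Z$.

Now propose points in proportion to $e^{-g}P$ and accept them with probability $\min(1,e^{g-s})$. The accepted points follow the normalization of $\min(e^{-g},e^{-s})P$. By Lemma 1 this measure has mass at least $(1-\Gamma\beta)Z$. The points are thus within total variation $\Gamma\beta$ of the posterior, and the acceptance rate is at least $(1-\Gamma\beta)e^{-5\eta}/(1+\beta)$.

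LLS can also be compared directly with Markov chains that use the same moves. Consider any chain on pairs $(j,x)$ with $x\in S_j$, whose stationary law $\rho$ picks $j$ uniformly and then $x\sim P(\cdot\,|S_j)$. From $(j,x)$ it draws $y\sim K_j(x,\cdot)$ and either stays or moves to some $(j',y)$. Let $\Phi$ be its conductance, so that the stationary flow out of any set $U$ is at least $\Phi\min\{\rho(U),\rho(U^c)\}$. If $\mu_j\le2P(S_j)$ for all $j$, then
\begin{equation}
\pi(S\setminus H_T)\le2\lambda(g)/\Phi .
\label{conductance}
\end{equation}
To see this, assume $2\lambda<\Phi$, since otherwise there is nothing to prove. The set $U=\{(j,x):x\in H_j\}$ contains level 1, so $\rho(U)\ge1/T$. A move out of $U$ lands where $g>s$, so the flow is at most $2\lambda/T$. Hence $\min\{\rho(U),\rho(U^c)\}\le2\lambda/(T\Phi)<1/T$. The minimum must be $\rho(U^c)$, which is at least $\pi(S\setminus H_T)/T$.

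Thus $\Gamma$ may be replaced by $2/\Phi$ in Eq.~(\ref{main}). The relaxation time of a reversible chain lies between orders $1/\Phi$ and $1/\Phi^2$~\cite{Lawler}, and diffusion along a narrow valley attains the upper order. LLS always scales as $1/\Phi$, and it pays this cost once, however many samples are drawn afterwards.

Finally, Eq.~(\ref{main}) is within a factor $O(\ell^3)$ of the best possible worst-case cost.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $T\ge3$, $\Gamma\ge132$, $\varepsilon\le1/8$, $R=T\Gamma/\varepsilon$ and $D\ge\log_2R$. Consider all problems in which some member of $\mathcal F$ fits every point and $\pi$ has a route of congestion at most $\Gamma$. The smallest budget of calls with which a scan can find an $\varepsilon$-accurate set on each of them, with probability at least $2/3$, is}
\begin{equation}
\Theta\!\left(DR/\log R\right),
\end{equation}
\emph{with absolute constants. The scan knows $P$, $\mathcal F$, $\eta$ and the ladder, may call any point, and has unlimited computing power.}

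\smallskip\noindent\emph{Proof of the upper bound.}
We adapt the halving method~\cite{Littlestone} with an unequal vote, as in Ref.~\cite{Hegedus}. Let $\theta=R^{-1/2}$, and let $V$ be the set of members of $\mathcal F$ that fit all calls so far. This set is never empty. A point $x$ is \emph{contested} if no number lies within $\eta$ of $f(x)$ for at least $(1-\theta)|V|$ members $f\in V$. Calling such a point multiplies $|V|$ by less than $1-\theta$, so this can happen at most $D\sqrt R$ times.

When no point is contested, let $\hat s(x)$ be the least such number and put $g=\hat s-2\eta$. A call is a \emph{surprise} if $|s(x)-\hat s(x)|>2\eta$. A surprise leaves at most $\theta|V|$ members.

Perform $\lceil12DR/\log_2R\rceil$ trials, and before each one call contested points until none remains. A trial picks $j$ uniformly. If $P(H_j)>0$, it calls $x\sim P(\cdot\,|H_j)$ and $y\sim K_j(x,\cdot)$. Return the $g$ of a uniformly chosen trial.

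Let $p_j$ be the probability that a trial at level $j$ with this $g$ contains a surprise, and let $p=\sum_jp_j$. At most $2D/\log_2R$ trials contain a surprise, so $\mathbb Ep\le T/(6R)$. By Markov's inequality, $p\le\varepsilon/(2\Gamma)$ with probability at least $2/3$.

Every point of $H_j\setminus S_j^+$ is a surprise. Hence $P(H_j\setminus S_j^+)\le p_jP(H_j)$, and on this event $P(H_j)\le2\mu_j$. Every point with $g>s$ is also a surprise. Therefore $\lambda(g),\omega(g)\le2p\le\varepsilon/\Gamma$, and Lemma 1 applies. $\square$
\medskip

This procedure enumerates $\mathcal F$, whereas LLS only trains one model at a time. The lower bound is proved in \textit{Model-4}.

\textit{Model-1.}
We begin with thin sheets, which include the eggbox of Ref.~\cite{MLS}. Let $P$ be uniform on $[0,1]^d$, and let $u$ be the vector of $m\le d$ rescaled residuals. Using the maximum norm, take $s=\ln\max\{1,|u|/\sigma\}$ with $0<\sigma<1$. An \emph{$I$-slice} is obtained by varying a set $I$ of $m$ coordinates and fixing the others. Assume the following, with $A,B\ge1$.

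(i) We have $|u|\le1$, and $u$ is 1-Lipschitz on every slice.

(ii) $S$ can be partitioned into pieces $S^I$ such that every $I$-slice meets $S^I$ in $m$-volume at most $A\sigma^m$.

(iii) $P(|u|\le h)\le B(h/\sigma)^m\mu$ for all $h\ge\sigma$.

No connectedness is assumed. Taking $h=1$ in (iii) gives $\mu\ge\sigma^m/B$.

Choose $T=2+\lceil\log_2(1/\sigma)\rceil$ and $\eta\le\frac14\ln2$. For $j\ge2$ let $S_j=\{|u|\le h_j\}$ with $h_j=2^{T-j}\sigma$, so that $1\le h_2<2$. Let $K_1(x,\cdot)=P$. For $j\ge2$, the move $K_j^I$ shifts each coordinate in $I$ by an independent uniform amount in $[-h_j/2,h_j/2]$, with reflection at the walls. The move $K_j$ applies $K_j^I$ for a uniformly random $I$. We claim that $\pi$ has a route with
\begin{equation}
\Gamma\le8^m\binom dm AB .
\label{sheet}
\end{equation}

We build the route by blurring the target and reading the result backwards, as in diffusion models~\cite{Sohl}. Draw $x_T\sim\pi$, and let $I$ be the index of its piece. Draw $x_j\sim K_j^I(x_{j+1},\cdot)$ for $j=T-1,\dots,2$, and draw $x_1\sim P$ independently. The route is $x_1,\dots,x_T$, with $x_j$ at level $j$. By (i) and induction, $|u(x_j)|\le h_{j+1}+h_j/2=h_j$, as required.

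The kernel $K_j^I$ is symmetric and preserves $I$-slices. Its density within a slice is at most $(2/h_j)^m$, because reflection gives each coordinate at most two preimages. By (ii), the law of $x_j$ restricted to a given value of $I$ has density at most
\[
\rho_j=A(2\sigma/h_j)^m/\mu,\qquad 2\le j\le T .
\]
By symmetry, and summing over $I$, the law of $(x_j,x_{j+1})$ is at most $\binom dm\rho_{j+1}P(dx)K_j(x,dy)$ for $2\le j<T$. Condition (iii) gives $\mu_j\le B(2h_j/\sigma)^m\mu$, so $\rho_{j+1}\mu_j\le8^mAB$. At level 1 the density ratio is at most $\binom dm\rho_2\le2^m\binom dmAB$. This proves Eq.~(\ref{sheet}).

These conditions hold for regular constraints, with $A$ and $B$ independent of $\sigma$ as $\sigma\to0$. Suppose $u$ is $C^1$ near the cube, has a zero in its interior, and has a Jacobian of rank $m$ at every zero in the cube. A fixed rescaling gives (i). By compactness, the zeros are covered by finitely many neighbourhoods, on each of which $(u,x_{I^c})$ is a bi-Lipschitz chart for some $I$. These neighbourhoods contain $\{|u|\le h\}$ for small $h$, and in each one the $I$-slices of that set have volume $O(h^m)$. This gives (ii) and $P(|u|\le h)=O(h^m)$. The interior zero gives $\mu=\Omega(\sigma^m)$, and (iii) follows.

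The eggbox observable $[2+\cos(x_1/2)\cos(x_2/2)]^5$ on $[0,10\pi]^2$ has critical values $1$, $32$ and $243$. The target value $100$ is regular, so $\Gamma=O(1)$ as the annuli become thin.

It remains to bound $D$. Yarotsky~\cite{Yarotsky} constructs ReLU networks with $O(\log(1/\tau))$ weights that approximate squares and products of bounded numbers within $\tau$. The weights can be taken dyadic, with $O(\log(1/\tau))$ bits each. The eggbox is an entire function, so a Taylor polynomial of degree $O(\log(1/\tau))$ approximates it within $\tau$. Rounding the coefficients and composing these networks gives a model that fits every point, with $D$ polylogarithmic in $1/(\eta\sigma)$. For fixed $\varepsilon$, $\eta$ and $\delta$, LLS therefore needs only $\mathrm{polylog}(1/\sigma)$ calls, with any trainer that fits the data by networks of this size.

\textit{Model-2.}
In the quadratic model, the allowed volume is exponentially small in the dimension. Let $q=\sum_{i=1}^dx_i^2$ with $d\ge2$, and let $P$ be uniform on the ball $q\le Q$, where $Q\ge5$. Take $s=\ln\max\{1,|q-2|/\sigma\}$, with $\sigma\le1/(9d)$ and $0<\eta\le1/d$. We show that a suitable ladder has congestion bounded by an absolute constant. Below, $C$ denotes such constants.

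Let $S_j=\{|q-2|\le h_j\}$. Start from $h_T=\Delta_T=\sigma$ and set
\begin{gather*}
r_j=2+h_{j+1},\qquad \Delta_j=\min\{h_{j+1},\,r_j/(18d)\},\\
h_j=h_{j+1}+\Delta_j .
\end{gather*}
Continue as long as $2+h_j\le Q$, and give the last such level the index 2. Both $T$ and $\ln(1/\mu)$ are $O(d\ln Q+\ln(1/\sigma))$. Also $\Delta_{j+1}\le\Delta_j\le2\Delta_{j+1}$.

Let $K_1(x,\cdot)=P$, and let $K_T$ be arbitrary. For $2\le j<T$, the move $K_j$ adds $\tau_j\xi$, where $\xi$ is a standard Gaussian vector and $\tau_j=3\Delta_j/\sqrt{r_j}$. It stays put if the result leaves the ball. Define the adjacent intervals $J_j=[r_j,r_j+\Delta_j]$ and $J_T=[2-\sigma,2+\sigma]$.

We need two estimates. The first concerns volumes. The prior density of $q$ is $\psi(q)\propto q^{d/2-1}$, which we extend beyond $Q$ by the same formula. On $S_j^+$ we have
\[
q\le q^+=2+e^{4\eta}h_j\le e^{4/d}\Big(1+\frac1{18d}\Big)r_j .
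\]
Thus $\psi(q^+)\le C\psi(r_j)$, and for $2\le j<T$
\begin{equation}
\mu_j\le\psi(q^+)\min\{2e^{4\eta}h_j,\,2q^+/d\}\le C\Delta_j\psi(r_j).
\label{volume}
\end{equation}

The second estimate is that $K_j$ takes any $q\in J_j$ to any $q'\in J_{j+1}$ with density at least $1/(100\Delta_j)$. Here $0\le q-q'\le3\Delta_j$, and a move gives $q'=(\sqrt q+\tau_j\xi_1)^2+\tau_j^2\|\xi_\perp\|^2$. With probability at least $1/2$ we have $\|\xi_\perp\|^2\le2d$, and then the last term is at most $\Delta_j$. In that case the equation has a solution with $|\xi_1|\le4/3$, at which $|\partial q'/\partial\xi_1|\le2\tau_j\sqrt q\le7\Delta_j$. The Gaussian density there exceeds $0.16$, and $0.16/14>1/100$.

To build the route, draw $q_2,\dots,q_T$ independently. Take $q_j$ uniform on $J_j$ for $j<T$, and give $q_T$ its law under $\pi$. Each $q_j$ has density at most $C/\Delta_j$. Draw $x_1\sim P$, and draw $x_2$ uniformly on the sphere $q=q_2$. Then draw $x_{j+1}$ from $K_j(x_j,\cdot)$ conditioned on $q=q_{j+1}$.

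By rotation invariance, each $x_j$ is uniform on its sphere given all the radii. So $x_T\sim\pi$. Relative to $P(dx)K_j(x,dy)$, the pair $(x_j,x_{j+1})$ has density at most
\[
\frac1{\Delta_j\psi(r_j)}\cdot\frac C{\Delta_{j+1}}\cdot100\Delta_j\le\frac C{\mu_j},
\]
by Eq.~(\ref{volume}). At level 1 the ratio is at most $C/\mu_2$. Since $2+h_2>Q/(1+\frac1{18d})>4$, the set $S_2$ is a ball of prior mass at least $e^{-1/36}$. Hence $\Gamma\le C$.

A sum of $d$ squaring networks fits every point, with $D=d\cdot\mathrm{polylog}(dQ/(\eta\sigma))$. Equation~(\ref{main}) then gives a cost of
\begin{equation}
\frac{d^4}{\varepsilon}\,\mathrm{polylog}\frac{dQ}{\eta\sigma\varepsilon\delta}.
\end{equation}
By comparison, sampling from the prior takes of order $(Q/2)^{d/2}/(d\sigma)$ calls to find a single allowed point.

\textit{Model-3.}
Resonant annihilation of dark matter produces narrow funnels in parameter space. A model with two funnels shows that MLS has no guarantee like Theorem 1. On $[0,1]$, take
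\begin{equation}
u(x)=\min\{|x-\tfrac14|,\,|x-\tfrac34|\},
\end{equation}
with $S=\{u\le\sigma\}$, likelihood $e^{-u^2/2\sigma^2}$ and small $\sigma$.

Put $h=\sigma\sqrt{2\ln(1/\sigma)}$ and $W=(\frac34-h,\frac34+h)$. Let $\tilde u$ equal $h$ on $W$ and $u$ elsewhere. Both functions are ReLU networks of constant size. Consider a trainer that returns $\tilde u$ until a call falls in $W$, and $u$ afterwards. It always fits the data exactly.

MLS draws each point from the prior or from the predicted likelihood. A prior point falls in $W$ with probability $2h$. While the model is $\tilde u$, the predicted likelihood equals $\sigma$ on $W$, and its total integral is at least $2\sigma e^{-1/2}$. So a recommended point also falls in $W$ with probability at most $2h$. Whatever its share of random points, MLS needs at least
\begin{equation}
\frac1{4\sigma\sqrt{2\ln(1/\sigma)}}
\end{equation}
calls to have an even chance of entering the second funnel, which is half of the allowed region.

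Conditions (i)--(iii) hold here with $A=4$ and $B=1$, so $\Gamma\le32$. With the same trainer, LLS covers both funnels in $\mathrm{polylog}(1/\sigma)$ calls. The same is true for any other trainer that fits the data with $\mathrm{polylog}(1/\sigma)$ bits. The example does not say that every trainer makes MLS fail. It shows that a perfect fit to the data is enough for LLS and is not enough for MLS.

\textit{Model-4.}
Funnels hidden in long, nearly allowed plateaus give the lower bound of Theorem 2. We use a uniform prior on an interval, in units where $\sigma=1$. We take $\eta=0$ and the levels and moves of \textit{Model-1}, with $h_j=2^{T-j}$. Set
\begin{gather*}
\kappa=\lfloor1/(8\varepsilon)\rfloor,\qquad M'=\lfloor(\Gamma-4)\kappa/16\rfloor,\\
M=(T-2)M',\qquad G=\lfloor D/\log_2R\rfloor .
\end{gather*}
The assumptions of Theorem 2 give $M\ge8$, $R/3072\le M\le R$ and $G\ge D/(2\log_2R)$.

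The interval is a row of $G(\kappa-1)$ plain blocks and $G$ hidden blocks. A plain block has length $2h_2$, and on it $u$ is the distance to its centre. A hidden block carries a known staircase $v$. For each $j=2,\dots,T-1$, the staircase has a plateau of height $h_j$ made of $M'$ cells of length $2h_j$. Ramps of slope $-1$ join the plateaus, and a final ramp of slope $1$ returns to height $h_2$. On this block
\begin{equation}
u(x)=\min\{v(x),\,|x-a|\},
\end{equation}
where $a$ is the centre of one of the $M$ cells, which we call the true cell. Since $v$ is 1-Lipschitz, $u=v$ outside the true cell. Let $\mathcal F$ consist of the $M^G\le2^D$ resulting scores. The allowed region is a union of $G\kappa$ intervals of length 2, one in each block.

We first check the congestion, using the route of \textit{Model-1}. For $j\ge2$, the point $x_j$ stays within $h_j$ of the centre of its funnel. It thus stays in its block, because $u$ is 1-Lipschitz and equals $h_2$ at the ends of each block. Its Lebesgue density is therefore at most $1/(G\kappa h_j)$.

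In a hidden block, the plateaus contribute a length of at most $4M'h_j$ to $S_j$, and the ramps at most $2h_j$. Each funnel adds at most $2h_j$. So $S_j$ has length at most $(8M'+2\kappa)Gh_j$. Multiplying by the density bound for $x_{j+1}$ gives a congestion of at most $16M'/\kappa+4\le\Gamma$. Level 1 satisfies this bound too, because $S_1=S_2$.

Next we turn an $\varepsilon$-accurate set $H$ into a guess of the true cells. Since $S$ has length $2G\kappa\le G/(4\varepsilon)$, both $S\setminus H$ and $H\setminus S$ have length at most $G/4$. Mark a cell if $H$ contains more than half of its central interval of length 2. At most $G/4$ true cells are unmarked, and at most $G/4$ false cells are marked. So in at least $G/2$ hidden blocks the true cell is the only marked one. A scan that succeeds with probability $2/3$ thus guesses at least $G/3$ true cells on average.

Finally, choose the true cells independently and uniformly, and suppose the scan makes at most $t$ calls. Consider one hidden block, and fix the other blocks and the random choices of the scan. Running the scan with $u=v$ on this block produces a fixed list of tested cells and a fixed guess. The actual run is identical until it tests the true cell.

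If the actual run tests at most $M/8$ cells of the block and guesses correctly, the true cell must be among the first $M/8$ on the list or equal to the fixed guess. This has probability at most $1/8+1/M\le1/4$. The scan can test more than $M/8$ cells in at most $8t/M$ blocks. Hence $G/3\le G/4+8t/M$, which gives
\begin{equation}
t\ge GM/96=\Omega(DR/\log R).
\end{equation}
This completes the proof of Theorem 2. $\square$

\textit{Conclusions.}
Fitting a network to the tested points is enough for guaranteed coverage and high efficiency, provided that the points are chosen through a ladder of loosened constraints with random moves. The cost is set by the size of the network, the number of levels and the congestion. We found its optimal order, $DR/\log R$, and showed that LLS attains it up to logarithms with any trainer that fits the data.

The results have three limits. First, they count calls only. They assume that training succeeds, and the pool requires a number of cheap network evaluations proportional to $1/\mu_0$, much as the rejection step of MLS requires about $1/\mu$ per point. Second, the constants are worst-case ones, so the bounds describe scaling and do not predict a gain at a given budget. Third, we have bounded the congestion for regular constraints and for the benchmarks, but not for a full supersymmetric likelihood. Measuring the performance of LLS on the CMSSM and the MSSM requires a numerical study.

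\end{document}
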